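\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\title{\it Ribet sections and homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}
\maketitle

\noindent
Here are the background and the purpose of this note.

\medskip

i) D. Bertrand (\cite{B}, Theorem 1) disproved the {\it relative Manin-Mumford} conjecture for semi-abelian schemes (\cite{Pk}, Conjecture 6.2) by carrying out in a family a construction of Jacquinot and Ribet \cite{JR}, itself based on an idea of Breen \cite{Br}. The resulting ``Ribet sections'' and their generalizations are now built into the corrected form of the conjecture, see \cite{BMPZ}, \cite{GH}, \cite{ND}.

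\smallskip

ii) The main point is that these sections take torsion values above torsion points. I know of five proofs. They use Cartier duals of one-motives (\cite{B}, \S 1); generalized jacobians and Weil reciprocity (Edixhoven's Appendix to \cite{B}, and \cite{BE}, \S 6); explicit semi-abelian logarithms (\cite{BMPZ}, Appendix I); mixed Shimura varieties (\cite{BE}, \S 5); or biduality and a comparison of the two laws of the Poincar\'e bi-extension through the Weil pairing (\cite{BE}, Propositions 3.1 and 3.3). The last one is the closest to ours.

\smallskip

iii) The proof in Section 1 uses none of these tools. The section exists because a homomorphism $\Z^2 \to \Z$ has a non-zero kernel. It takes torsion values because it is homogeneous, and it is homogeneous because regular functions on a complete curve are constant. Besides elementary facts on elliptic curves and algebraic groups, we only need the classification of extensions by $\G_m$, which \cite{B} already uses to set up the problem. Section 2, on which the proof does not depend, identifies our section with Ribet's.

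\section{A short proof of Bertrand's theorem ...}

Let $E_0/\C$ be an elliptic curve {\it with complex multiplications}, let $\hat E_0 \simeq E_0$ be its dual, and let $X/\C$ be a smooth connected curve.

\begin{Theorem}[Bertrand]
Every non constant extension $B/X$ of $E_0 \times X$ by $\G_m$ has a section $\beta : X \to B$ which factors through no proper closed subgroup scheme of $B/X$, although $\beta(\xi)$ is a torsion point of the fiber $B_\xi$ for infinitely many $\xi \in X(\C)$.
\end{Theorem}

The classification mentioned above is the Weil-Barsotti formula (\cite{Oo}, III.18): {\it for a noetherian $\C$-scheme $T$, the group $\Ext_T(E_0 \times T, \G_m)$ of classes of commutative extensions is isomorphic to $\hat E_0(T)$, compatibly with base change.} We write
$$ 0 \longrightarrow \G_m \longrightarrow B_q \stackrel{\pi}{\longrightarrow} E_0 \times T \longrightarrow 0 $$
for the extension with parameter $q \in \hat E_0(T)$. Its law is written additively, and $t \cdot b$ denotes the translate of $b$ by $t \in \G_m$. On $\Ext$, multiplication by an integer $n \neq 0$ is the push-out under $t \mapsto t^n$. So there is a homomorphism
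$$ \nu_n : B_q \longrightarrow B_{nq} $$
inducing $t \mapsto t^n$ on $\G_m$ and the identity on $E_0 \times T$. Its kernel is the group $\mu_n$ of $n$-th roots of unity.

\smallskip

In Theorem 1, we thus have $B = B_q$ for a non constant morphism $q : X \to \hat E_0$. Without shrinking or covering $X$, we will construct an isogeny $\varphi : \hat E_0 \to E_0$ and a section $\beta$ of $B/X$ above $p := 2\varphi \circ q \in E_0(X)$ such that, for all $\xi \in X(\C)$ and $n \geq 1$,
\begin{equation}\label{lift}
n\, q(\xi) = 0 \quad \Longrightarrow \quad n^2 \beta(\xi) = 0 .
\end{equation}
As $2\varphi$ has finite kernel, this contains the ``lifting property'' of \cite{B}: $\beta(\xi)$ is torsion whenever $p(\xi)$ is. The theorem then follows as in \cite{B}, \S 1 and \cite{BE}, \S 2:

\smallskip
\noindent
$\bullet$ {\it Torsion values.} The image of $q$ omits only finitely many points of $\hat E_0$, so it contains infinitely many torsion points. By (\ref{lift}), $\beta(\xi)$ is torsion for infinitely many $\xi$.

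\smallskip
\noindent
$\bullet$ {\it Subgroup schemes.} Let $\beta$ factor through a closed subgroup scheme $H$, and pass to the generic fibers, over $K = \C(X)$. Being non constant, $p$ and $q$ have infinite order. The algebraic subgroup $\pi(H_K)$ contains $p$, so it is all of $E_{0,K}$. If $H_K \cap \G_m$ were a finite group $\mu_m$, then $\nu_m$ would induce a splitting $E_{0,K} \simeq H_K/\mu_m \to (B_{mq})_K$, giving $mq = 0$. Hence $H_K$ contains $\G_m$, and $H_K = B_K$. Since $B$ is integral, $H = B$.

\bigskip

We construct $\beta$ on the universal extension $\cB := B_{\rm id}$, whose base is the {\it complete} curve $\hat E_0$, and for which $B_q = q^*\cB$. The map $\pi : \cB \to E_0 \times \hat E_0$ is a $\G_m$-torsor. As $B_{n \cdot {\rm id}} = [n]^*\cB$, we may view $\nu_n$ as a morphism of varieties $\cB \to \cB$, which restricts for each $y \in \hat E_0$ to a homomorphism $\cB_y \to \cB_{ny}$ with kernel $\mu_n$. Define
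$$ F_n : \cB \longrightarrow \cB, \qquad F_n(b) = \nu_n(nb). $$
Then $F_n$ lies above the map $(x,y) \mapsto (nx, ny)$ of $E_0 \times \hat E_0$, and $F_n(t \cdot b) = t^{n^2} \cdot F_n(b)$.

\medskip
\noindent
{\it Construction of the section.} For $a \in \Hom(\hat E_0, E_0)$, let $L_a \subset \cB$ be the inverse image under $\pi$ of the graph $\{(a(y), y) : y \in \hat E_0\}$. This is a $\G_m$-torsor over $\hat E_0$, so it has a class in $\Pic(\hat E_0)$. The addition of $\cB$ gives a morphism $L_a \times_{\hat E_0} L_{a'} \to L_{a+a'}$ which is $\G_m$-equivariant in each variable, that is, an isomorphism $L_a \otimes L_{a'} \simeq L_{a+a'}$. Therefore
$$ \Hom(\hat E_0, E_0) \longrightarrow \Z, \qquad a \longmapsto \deg L_a $$
is a homomorphism. Its source has rank 2, because $E_0$ has complex multiplications. So we can choose $\varphi \neq 0$ with $\deg L_\varphi = 0$.

\smallskip

The morphism $F_{-1}$ is $\G_m$-equivariant and maps $L_\varphi$ to itself above $y \mapsto -y$, so $L_\varphi \simeq [-1]^*L_\varphi$. Having degree 0, $L_\varphi$ is represented by a divisor $(P) - (0)$. Hence $L_{2\varphi} \simeq L_\varphi \otimes [-1]^*L_\varphi$ is represented by $(P) + (-P) - 2(0)$, which is principal. The torsor $L_{2\varphi}$ thus has a section
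$$ s : \hat E_0 \longrightarrow \cB, \qquad \pi(s(y)) = (2\varphi(y), y). $$
Since $\pi(s(0)) = (0,0)$, we can multiply $s$ by a constant of $\C^\times$ so that $s(0)$ is the zero element of $\cB_0$. We let $\beta$ be the section $q^*s$ of $B = q^*\cB$, so that $\beta(\xi) = s(q(\xi))$.

\medskip
\noindent
{\it Proof of} (\ref{lift}). The morphisms $y \mapsto F_n(s(y))$ and $y \mapsto s(ny)$ from $\hat E_0$ to $\cB$ both lift $y \mapsto (2n\varphi(y), ny)$. Their ratio is therefore a morphism $\hat E_0 \to \G_m$. It is constant since $\hat E_0$ is complete, and its value at $y = 0$ is $1$. So $s$ is homogeneous:
\begin{equation}\label{hom}
\nu_n\big(n\, s(y)\big) = s(ny) \qquad \text{for all } y \in \hat E_0 .
\end{equation}
If $ny = 0$, the right-hand side is zero. Then $n\, s(y)$ lies in $\ker \nu_n = \mu_n$, and $n^2 s(y) = 0$. Taking $y = q(\xi)$ gives (\ref{lift}), and Theorem 1 is proved. \qed

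\bigskip
\noindent
{\bf Remark 1} : i) ({\it sources of the ingredients}). The passage to $\cB$ comes from \cite{B}, Remark 1. The maps $F_n$ express the classical formula $(n,n)^*{\mathcal P} \simeq {\mathcal P}^{\otimes n^2}$ for the Poincar\'e bundle, recalled for instance in \cite{GH}, \S 2. The constancy of units on the base gives the uniqueness of Ribet sections in \cite{BE}, Proposition 3.1. A similar rank count trivializes the Poincar\'e torsor over a curve in the quadratic Chabauty method, cf. \cite{EL}, \S 2. What I have not found in the literature is the use of such a count to construct $\beta$, and the use of (\ref{hom}) to obtain its torsion values.

\smallskip
\qquad ii) ({\it higher dimension}). The proof of (\ref{hom}) applies to any projective abelian scheme $A/T$, and to any section $s$ of the universal extension of $A$ by $\G_m$ which lifts a homomorphism $\hat A \to A$ and vanishes along the zero section of $\hat A$. Indeed, a unit on $\hat A$ comes from $T$, so it is determined by its restriction to the zero section. Again, $ny = 0$ implies $n^2 s(y) = 0$.

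\section{... and its relation to Ribet's construction.}

The construction in \cite{B} starts from an arbitrary {\it antisymmetric} isogeny $\hat E_0 \to E_0$. Under the standard identification $\hat E_0 = E_0$, this means a non-zero endomorphism $a$ with $\overline a = -a$. Antisymmetry played no part in \S 1, but the rank count selects exactly these isogenies.

\begin{Theorem}
An isogeny $\varphi : \hat E_0 \to E_0$ satisfies $\deg L_\varphi = 0$ if and only if it is antisymmetric. For each such $\varphi$, the section $s$ of \S 1 is the Ribet section $r_\varphi$ of \cite{BE}.
\end{Theorem}

The Weil-Barsotti isomorphism sends an extension to the class of its underlying $\G_m$-torsor. So $\cB$ is the Poincar\'e torsor on $E_0 \times E_0$. Up to a sign depending on conventions, its class is that of the divisor $\Delta - (\{0\} \times E_0) - (E_0 \times \{0\})$, where $\Delta$ is the diagonal. Pulling this class back under $y \mapsto (\varphi(y), y)$, we get
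$$ \pm \deg L_\varphi = \deg(\varphi - 1) - \deg \varphi - 1 = -(\varphi + \overline\varphi), $$
as in the computation with divisors of \cite{BE}, \S 2. This proves the first assertion. By \cite{BE}, Proposition 3.1, $r_\varphi$ is the only section of the Poincar\'e torsor above the graph of $\varphi - \overline\varphi = 2\varphi$ whose value at the origin is the neutral element. As $s$ has these properties, $s = r_\varphi$. \qed

\bigskip
\noindent
{\bf Remark 2} : i) We have thus recovered the precise form of the counter-example in \cite{B}, \S 1: for every antisymmetric $\varphi$, there is a section above $2\varphi \circ q$ with the lifting property. The bound $n^2$ in (\ref{lift}) is the one found by Edixhoven in the Appendix to \cite{B} under a coprimality condition on $n$, and proved for all $n$ in \cite{BE}, Proposition 3.3.

\smallskip
\qquad ii) The earlier methods give further information, which Theorem 1 does not require and which is not reproved here. The root of unity $n\, s(y)$, for $ny = 0$, is a value of the Weil pairing (\cite{BE}, Proposition 3.3), and the image of $s$ is a special subvariety of the mixed Shimura variety $\cB$ (\cite{B}, Theorem 2, and \cite{BE}, \S 5).

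\noindent
{\it AMS Classification} : 14K12, 11G15, 14L15.

\noindent
{\it Key words} : semi-abelian schemes, relative Manin-Mumford conjecture, Ribet sections, complex multiplication.

\end{document}
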